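\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\pidj}{\pi_1^{\mathrm{dJ}}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

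\begin{document}

\title{The K\"unneth Problem for the de Jong Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jong's fundamental group $\pidj$ classifies the possibly infinite \'etale coverings of a $p$-adic analytic space, such as the logarithm and the Gross--Hopkins period map. We settle the K\"unneth problem for this group on quasi-projective varieties. If $X$ and $Y$ are smooth, connected and quasi-projective over a complete algebraically closed extension of $\bbQ_p$, we prove that the homomorphism from the free product
\[
\pidj(X)*\pidj(Y)\rightarrow\pidj(X\times Y)
\]
is injective. Hence the K\"unneth formula fails whenever both factors have positive dimension, already for $\bbP^1\times\bbP^1$. The coverings in the proof are iterated logarithms. To construct them, we show that analytic functions separate the points of every covering of a closed submanifold of an open polydisc.
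\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a complete algebraically closed extension of $\bbQ_p$. In \cite{dJ}, de Jong attached a topological group $\pidj(X,x)$ to every connected pointed $K$-analytic space. It classifies the morphisms $W\to X$ which, locally for the Berkovich topology of $X$, are disjoint unions of finite \'etale covers. These include the finite \'etale covers and the tempered coverings of Andr\'e \cite{Andre}. They also include the logarithm and the Gross--Hopkins period maps, so that neither $\bbA^1$ nor $\bbP^1$ is simply connected.

A basic question about any fundamental group is whether the map
\begin{equation}\label{kunneth}
\pi_1(X\times Y)\rightarrow\pi_1(X)\times\pi_1(Y)
\end{equation}
is an isomorphism. For varieties in characteristic zero this is true for the \'etale fundamental group \cite[Exp.~X and XIII]{SGA1}, for the pro-\'etale fundamental group \cite{Lara}, and for the quasiseparated condensed fundamental group \cite{HHLMMW}. Lepage \cite{Lepage} proved it for the tempered fundamental group of smooth varieties, and a version for the tame fundamental group of rigid spaces is announced in \cite{AHLS}.

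For $\pidj$, the closest earlier work that we know is due to Howe \cite{Howe}. Using a family of $\bbQ_p$-local systems, he showed that $\pidj(\bbP^1_K)$ depends on $K$. Such a dependence suggests that \eqref{kunneth} cannot always be bijective. It does not say for which products the formula holds, or which relations there are between $\pidj(X)$ and $\pidj(Y)$ inside $\pidj(X\times Y)$. We answer both questions for smooth quasi-projective varieties.

\subsection*{The results}
Our main result says that there are no relations at all.

\begin{theorem*}[See Thm.~\ref{main} and Lm.~\ref{examples}]
Let $X$ and $Y$ be smooth connected quasi-projective varieties over $K$, with points $x\in X(K)$ and $y\in Y(K)$. The inclusions of $X\times\{y\}$ and $\{x\}\times Y$ induce an injective homomorphism
\[
\pidj(X,x)*\pidj(Y,y)\rightarrow\pidj(X\times Y,(x,y)).
\]
\end{theorem*}

Suppose that $X$ and $Y$ have positive dimension. Then both groups are non-trivial, and no non-trivial element of one commutes with a non-trivial element of the other. So \eqref{kunneth} is not injective. The group of the fibre is closed but not normal in the group of the total space, so the homotopy sequence of the projection $X\times Y\to Y$ is not exact, even if $X$ is projective (Cor.~\ref{consequences}). The failure of the K\"unneth formula extends to singular varieties, and to the geometric arc fundamental group of \cite{ALY}; see \S\ref{section:remark}.

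For $\bbA^1\times\bbA^1$ in characteristic $p$, the classical counterexample to the K\"unneth formula is the Artin--Schreier cover $u^p-u=xy$. We start from its $p$-adic analogue $\log u=fg$. There are two difficulties in getting from there to the theorem.
\begin{itemize}
\item An element of $\pidj(X)$ is an automorphism of a fibre functor, and we have no formula for its monodromy on such a covering. We therefore choose coverings which split over all the horizontal and vertical slices visited by a given word. The monodromy can then be read off at the corners. Repeating the construction opens the loops of the word one at a time, much as in the proof that free groups are residually $p$.
\item To begin, every non-trivial element of $\pidj(X)$ has to be detected by an analytic function on a covering. A covering is usually glued from infinitely many finite \'etale pieces of unbounded degree, so the theory of coherent sheaves does not supply such functions.
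\end{itemize}
The second difficulty is resolved by the following theorem. It is a $p$-adic counterpart of part of Stein's theorem on coverings of Stein manifolds \cite{Stein}.

\begin{theorem*}[Thm.~\ref{separation}]
Let $Z$ be a smooth closed analytic subspace of an open unit polydisc and let $W\to Z$ be a covering. Then $\calO(W)$ separates the points of $W(K)$.
\end{theorem*}

To prove it, we pass to a perfectoid tower, where almost purity gives estimates that are uniform over all the finite pieces. This produces a locally projective sheaf of Banach modules on $Z$. We then obtain global sections of that sheaf by adapting Kiehl's gluing argument.

\subsection*{Conventions and notations}
\begin{itemize}
\item Analytic spaces are good Hausdorff strictly $K$-analytic spaces in the sense of Berkovich. Neighbourhoods refer to the Berkovich topology and sheaves to the $G$-topology. Varieties are identified with their analytifications.
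\item Base points are $K$-points, and we often omit them.
\item $D=\{|u-1|<1\}\subset\mathbb{G}_m$ is the open unit disc, regarded as a group. We fix a primitive $p$-th root of unity $\zeta\in D(K)$.
\item Groups act on the left, and $*$ is the free product of abstract groups.
\item For a Banach space $E$ and a set $I$, we write $c_0(I,E)$ for the space of families in $E$ that tend to zero, with the supremum norm.
\end{itemize}

\section{Overview of coverings and perfectoid towers}

\begin{defn}[{\cite[Defn.~2.1]{dJ}}]
A morphism $W\to X$ is a \emph{covering} if every point of $X$ has an open neighbourhood $U$ whose preimage is a disjoint union of spaces finite \'etale over $U$. For $x\in X(K)$, the group $\pidj(X,x)$ is the automorphism group of the functor $W\mapsto W_x$ on coverings. The stabilizers of points of the fibres form a basis of neighbourhoods of $1$.
\end{defn}

Coverings need not be connected. They are stable under base change and fibre products, and the product of a covering of $X$ and a covering of $Y$ is a covering of $X\times Y$.

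\begin{fact}[{\cite[Thm.~2.10]{dJ}}]\label{galois}
If $X$ is connected, then $W\mapsto W_x$ is a fully faithful functor from coverings of $X$ to discrete $\pidj(X,x)$-sets. The connected components of $W$ correspond to the orbits in $W_x$.
\end{fact}

We will compute monodromy by the following rule, which is immediate from the definition. Let $\iota:(X,x)\to(Z,z)$ be a morphism, let $X'\to X$ and $W\to Z$ be coverings, and let $\eta:X'\to W$ be a morphism over $\iota$. Then
\begin{equation}\label{natural}
\iota_*(\gamma)\cdot\eta(a)=\eta(\gamma\cdot a)\qquad\text{for }\gamma\in\pidj(X,x),\ a\in X'_x.
\end{equation}

\begin{fact}[{\cite[\S23]{GH}, \cite[Prop.~7.2]{dJ}}]\label{period}
For every $n\geq1$ there are functions $\varphi_0,\dots,\varphi_n\in\calO(D^n)$ without common zero such that $[\varphi_0:\dots:\varphi_n]:D^n\to\bbP^n$ is a surjective covering.
\end{fact}

\subsection*{Logarithmic coverings}
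The homomorphism $\log:D\to\bbA^1$ is \'etale and surjective, with kernel $\mu_{p^\infty}$. For an analytic space $W$ and $F\in\calO(W)$ we put
\[
W[F]=\{(w,u)\in W\times D:\ \log u=F(w)\}.
\]
A \emph{logarithmic tower} over $W$ is a space obtained from $W$ by finitely many steps of this kind. A composite of coverings is not a covering in general, but we have the following.

\begin{lemma}\label{compose}
If $W\to X$ is a covering, then every logarithmic tower over $W$ is a covering of $X$.
\end{lemma}
\begin{proof}
Let $B\subset\bbA^1$ be a bounded disc with coordinate $t$, and choose $m$ such that $\exp(p^mt)$ converges on $B$. Then $\log^{-1}(B)$ is the disjoint union, over $\xi\in\mu_{p^\infty}$, of the finite \'etale covers $u^{p^m}=\xi\exp(p^mt)$ of $B$.

It suffices to treat $W[F]$. Let $U\subset X$ be an open set over which $W=\coprod W_i$ with $W_i\to U$ finite \'etale, and let $V\subset U$ be open and relatively compact. Then $F$ is bounded on the preimage of $V$ in each $W_i$. So $W[F]$ is a disjoint union of finite \'etale covers over $V$. Such sets $V$ cover $X$.
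\end{proof}

\begin{lemma}\label{nonsplit}
Let $F\in\calO(W)$. If $W[cF]\to W$ has a section for every $c\in K$, then $F$ is locally constant on $W_{\mathrm{red}}$.
\end{lemma}
\begin{proof}
Pull back an identity $cF=\log u$ along any map from the closed unit disc to $W$. At the origin we get $|cF'(0)|=|u'(0)/u(0)|\leq1$. As $c$ is arbitrary, $F'(0)=0$. So $dF$ vanishes on the smooth locus of $W_{\mathrm{red}}$, and $F$ is constant on every irreducible component of $W_{\mathrm{red}}$.
\end{proof}

\subsection*{Recollection of some facts on perfectoid algebras}
Perfectoid algebras carry the spectral norm. The trace of a finite \'etale map does not increase this norm.

\begin{fact}[{\cite[\S\S6--7]{Sch12}, \cite[\S4]{Sch13}}]\label{perfectoid}
\leavevmode
\begin{enumerate}
\item Let $U$ be an affinoid which is finite \'etale over a rational subdomain of the torus $\{|u_1|=\dots=|u_d|=1\}$. Let $V\subset U$ be a rational subdomain. Adjoining all $p$-power roots of $u_1,\dots,u_d$ to $\calO(V)$ and completing gives a perfectoid algebra
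\[
R(V)=\calO(V)\hot_{K\langle u^{\pm1}\rangle}K\langle u^{\pm1/p^\infty}\rangle.
\]
In particular, the monomials with exponents in $J=(\bbZ[1/p]\cap[0,1))^d$ give an isomorphism of topological modules $R(V)\simeq c_0(J,\calO(V))$, functorial in $V$.
\item Finite \'etale algebras over a perfectoid algebra are perfectoid, and so are the completed unions of towers of such algebras.
\item (Almost purity.) Let $R\to R'$ be finite \'etale with $R$ perfectoid, and let $\lambda>1$. There are finitely many $x_j,y_j\in R'$ of norm at most $\lambda$ such that $f=\sum_jx_j\Tr(y_jf)$ for all $f\in R'$. If $R\to R'$ is faithfully flat, there is $c\in R'$ of norm at most $\lambda$ with $\Tr(c)=1$.
\end{enumerate}
\end{fact}

\section{The fundamental group of a product}

\subsection{Statement of the main results and some consequences}

\begin{defn}
A smooth connected analytic space $X$ is \emph{of polydisc type} if it has a surjective covering $X'\to X$ such that $X'$ is isomorphic to a closed analytic subspace of some $D^N$.
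\end{defn}

\begin{lemma}\label{examples}
Smooth connected quasi-projective varieties are of polydisc type. So are smooth connected closed analytic subspaces of $\bbA^n$, and products of spaces of polydisc type.
\end{lemma}
\begin{proof}
The claim about products is clear. For a closed subspace of $\bbA^n$, pull back the covering $\log:D^n\to\bbA^n$.

Let $X\subset\bbP^m$ be locally closed, with closure $\overline X$. Choose forms $F_0,\dots,F_r$ of the same degree, with $r\ge1$, whose common zero set in $\overline X$ is $\overline X\setminus X$. Let $\varphi$ and $\psi$ be the tuples of Fact~\ref{period} for $\bbP^m$ and $\bbP^r$. Consider the closed subspace
\[
X_1=\{(a,b,\tau)\in D^m\times D^r\times\bbA^1:\ [\varphi(a)]\in\overline X,\ \ \tau F_j(\varphi(a))=\psi_j(b)\text{ for all }j\}.
\]
The $\psi_j$ have no common zero. So the equations say that $[\varphi(a)]\in X$ and $[\psi(b)]=[F(\varphi(a))]$, and they determine $\tau$. Thus $X_1$ is the pullback of the covering $D^m\times D^r\to\bbP^m\times\bbP^r$ along $(\id,[F]):X\to\bbP^m\times\bbP^r$. The space $X'=X_1[\tau]$ is closed in $D^{m+r+1}$, and it is a surjective covering of $X$ by Lm.~\ref{compose}.
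\end{proof}

For pointed connected spaces $(X,x)$ and $(Y,y)$, the projections show that $\pidj(X)$ and $\pidj(Y)$ are retracts of the Hausdorff group $\pidj(X\times Y)$. We regard them as closed subgroups.

\begin{theorem}\label{main}
Let $X$ and $Y$ be of polydisc type. Then the homomorphism $\pidj(X)*\pidj(Y)\to\pidj(X\times Y)$ is injective.

More precisely, let $n\geq1$ and
\[
\omega=\gamma_n\delta_n\gamma_{n-1}\cdots\gamma_1\delta_1\gamma_0,\qquad\gamma_k\in\pidj(X),\quad\delta_k\in\pidj(Y),
\]
where $\delta_1,\dots,\delta_n$ and $\gamma_1,\dots,\gamma_{n-1}$ are non-trivial. Then there are a covering $W\to X\times Y$ and a point $w\in W_{(x,y)}$ such that $\omega w\notin\pidj(X)\,w$.
\end{theorem}

The second statement implies the first, since every element of the free product that does not lie in $\pidj(X)$ has the displayed form. By induction, the first statement extends to any finite number of factors. The analytic input is the following.

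\begin{theorem}\label{separation}
Let $Z\subset D^N$ be a smooth closed analytic subspace and let $W\to Z$ be a covering. For any two distinct points $w,w'\in W(K)$ there is $f\in\calO(W)$ with $f(w)\neq f(w')$.
\end{theorem}

The proofs occupy \S\S\ref{section:banach}--\ref{section:proof}. We first draw some consequences.

\begin{corollary}\label{consequences}
Let $X$ and $Y$ be of polydisc type and of positive dimension.
\begin{enumerate}
\item The groups $\pidj(X)$ and $\pidj(Y)$ are non-trivial. The commutators $[\gamma,\delta]$ with $1\neq\gamma\in\pidj(X)$ and $1\neq\delta\in\pidj(Y)$ freely generate a subgroup of the kernel of
\[
\pidj(X\times Y)\to\pidj(X)\times\pidj(Y).
\]
\item The closed subgroup $\pidj(X)$ is not normal in $\pidj(X\times Y)$. In particular, the sequence $\pidj(X)\to\pidj(X\times Y)\to\pidj(Y)$ is not exact, even up to closure.
\item Some covering $W\to X\times Y$ has no Stein factorization over $Y$. That is, there is no covering $T\to Y$ with a $Y$-morphism $W\to T$ inducing a bijection $\pi_0(W|_{X\times\{y\}})\to T_y$.
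\item The subgroup generated by $\pidj(X)$ and $\pidj(Y)$ is not dense in $\pidj(X\times Y)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $X'\to X$ and $Y'\to Y$ be surjective coverings by closed subspaces of polydiscs.

(1) If $\pidj(X)=1$, then every covering of $X$ is split by Fact~\ref{galois}. So $X$ is a component of $X'$ and carries a non-constant function. This contradicts Lm.~\ref{nonsplit}. The same applies to $Y$. The commutators in question form a basis of the kernel of the map from the free product to the direct product, so the rest follows from Thm.~\ref{main}.

(2), (3) Apply Thm.~\ref{main} to $\omega=\delta^{-1}\gamma\delta$ with $\gamma,\delta\neq1$. It shows that $\omega\notin\pidj(X)$, which gives (2). Suppose that the resulting covering $W$ has a factorization as in (3). Then $W_{(x,y)}\to T_y$ is equivariant, and its fibres are the $\pidj(X)$-orbits. Since $\omega$ acts trivially on $T_y$, it preserves each of these orbits. This is a contradiction.

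(4) The fibre $X'_x$ is a closed analytic subset of dimension zero in the Stein space $X'$. By Kiehl's Theorem~B \cite{Kiehl}, there is $f\in\calO(X')$ which vanishes on $X'_x$ and is not locally constant. Choose $g\in\calO(Y')$ in the same way, and put $W=(X'\times Y')[cfg]$ for $c\in K$. The equation $u=1$ defines a section of $W$ over every slice $X'\times\{b\}$ with $b\in Y'_y$, and over every slice $\{a\}\times Y'$ with $a\in X'_x$. By \eqref{natural}, the subset $\{u=1\}$ of $W_{(x,y)}$ is stable under both $\pidj(X)$ and $\pidj(Y)$. If they generate a dense subgroup, this subset is stable under $\pidj(X\times Y)$. Then $W\to X'\times Y'$ has a section by Fact~\ref{galois}. As $c$ is arbitrary, this contradicts Lm.~\ref{nonsplit}.
\end{proof}

\subsection{Preliminary results on sheaves of Banach modules}\label{section:banach}
In this subsection we consider sheaves of $\calO$-modules whose sections over affinoid subdomains are Banach modules, with continuous restriction maps. Morphisms are $\calO$-linear and continuous.

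For a set $I$, the rule $\calT_I(U)=c_0(I,\calO(U))$ defines such a sheaf, by Tate's acyclicity theorem. We say that $\calM$ is \emph{projective on} an affinoid $U$ if $\calM|_U$ is a direct summand of some $\calT_I|_U$. In that case $\calM$ is projective on every affinoid subdomain $V\subset U$, and
\begin{equation}\label{basechange}
\calM(V)=\calM(U)\hot_{\calO(U)}\calO(V).
\end{equation}

The next two statements follow the pattern of Kiehl's gluing of coherent modules \cite{Kiehl}. For the complex analytic theory see \cite{Leiterer}. In infinite rank we need the two pieces to overlap in a wide annulus.

\begin{lemma}\label{gluing}
Let $S$ be an affinoid with algebra $A$, let $f\in A$, and let $\rho\in|K^\times|$ with $\rho>1$. If $\calM$ is projective on $U_1=\{|f|\leq\rho\}$ and on $U_2=\{|f|\geq\rho^{-1}\}$, then it is projective on $S$.
\end{lemma}
\begin{proof}
Choose an infinite set $I$ which works for both $U_1$ and $U_2$, and put $\calT=\calT_I$. Since $\calT\simeq c_0(\bbN,\calT)$, the Eilenberg swindle gives $\calM\oplus\calT\simeq\calT$ on $U_1$ and on $U_2$. Replacing $\calM$ by $\calM\oplus\calT$, we may assume that $\calM$ is glued from two copies of $\calT$ along an automorphism $g$ over $U_1\cap U_2$.

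Put $V_1=\{|f|\leq1\}$, $V_2=\{|f|\geq1\}$ and $V_{12}=V_1\cap V_2$. Let $B$ be the Banach algebra of bounded $A$-linear endomorphisms of $c_0(I,A)$. With a central variable $T$, put
\[
L=B\langle T,T^{-1}\rangle,\qquad L^+=B\langle T\rangle,\qquad L^-=B\langle T^{-1}\rangle.
\]
The substitution $T=f$ maps these rings to the endomorphisms of $\calT$ over $V_{12}$, $V_1$ and $V_2$ respectively. Denote the images by $\Lambda$, $\Lambda^+$ and $\Lambda^-$. Every element of $\Lambda$ is a difference of elements of $\Lambda^+$ and $\Lambda^-$. If $h$ is a Laurent polynomial in $f$ with coefficients in $B$, then $h\in\Lambda^-$ because $f\in B$, and $f^kh\in\Lambda^+$ for large $k$.

Every $1-e\in L$ with $\|e\|<1$ is the product of a unit of $L^+$ and a unit of $L^-$, in either order (Cartan's lemma). Indeed, write $e=e_++e_-$ with $e_\pm\in L^\pm$ of norm at most $\|e\|$. Then $(1-e_+)^{-1}(1-e)(1-e_-)^{-1}=1-e'$ with $\|e'\|\leq\|e\|^2$, and we iterate. The other order is symmetric.

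\smallskip
\textbf{Claim 1}: The restriction of $g$ to $V_{12}$ is a unit of $\Lambda$.

By the open mapping theorem, there is a constant $C$ such that every $a\in\calO(U_1\cap U_2)$ can be written as $\sum_{k\in\bbZ}a_kf^k$ with $a_k\in A$ and $\|a_k\|\leq C\rho^{-|k|}\|a\|$. Apply this to the matrix entries of $g$. They are bounded and tend to zero in each column. We obtain $b_k\in B$ with $\|b_k\|\leq C\rho^{-|k|}\|g\|$ and $g=\sum b_kf^k$ on $V_{12}$. So $g\in\Lambda$. The same holds for $g^{-1}$.

\smallskip
For $g\in\Lambda^\times$, let $\calM_g$ be the sheaf of pairs $(m_1,m_2)$ of sections of $\calT$ over $V_1$ and $V_2$ with $m_1=gm_2$ over $V_{12}$. By Claim~1 it is enough to show that $\calM_g$ is projective on $S$.

\smallskip
\textbf{Claim 2}: For every $g\in\Lambda^\times$ there are morphisms $\alpha,\alpha':\calT\to\calM_g$ and $\beta:\calM_g\to\calT$ such that $\alpha$ and $\beta$ are isomorphisms over $V_1$, and $\alpha'$ is an isomorphism over $V_2$. Over $V_{12}$ all three are given by units of $\Lambda$.

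Lift $g^{-1}$ and $g$ to $L$ and truncate the two series far out. We get Laurent polynomials $h$ and $h'$ in $f$ such that each of $gh$, $g^{-1}h'$ and $h'g^{-1}$ is the image of an element $1-e$ with $\|e\|<1$. By Cartan's lemma,
\[
gh=c_+c_-,\qquad g^{-1}h'=d_-d_+,\qquad h'g^{-1}=q_-q_+,
\]
with $c_\pm,d_\pm,q_\pm$ units of $\Lambda^\pm$. For large $k$, the following pairs of maps over $V_1$ and $V_2$ have the required properties:
\[
\alpha=(c_+,\ hc_-^{-1}),\qquad\alpha'=(f^kh'd_+^{-1},\ f^kd_-),\qquad\beta=(q_+,\ q_-^{-1}h').
\]

\smallskip
Now consider $(\alpha,\alpha'):\calT^2\to\calM_g$. It has the section $\sigma_1=(\alpha^{-1},0)$ over $V_1$ and the section $\sigma_2=(0,\alpha'^{-1})$ over $V_2$. Its kernel $\calK$ is identified with $\calT$ by the second projection over $V_1$, and by the first projection over $V_2$. The transition map is $-\alpha'^{-1}\alpha\in\Lambda^\times$. So Claim~2 applies to $\calK$ and gives a morphism $\kappa:\calT\to\calK$ which is a unit of $\Lambda$ over $V_{12}$.

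It follows that $\sigma_1-\sigma_2=\kappa m\beta$ over $V_{12}$ for some $m\in\Lambda$. Write $m=m_+-m_-$ with $m_\pm\in\Lambda^\pm$. The sections $\sigma_1-\kappa m_+\beta$ and $\sigma_2-\kappa m_-\beta$ agree over $V_{12}$. They glue to a global section of $\calT^2\to\calM_g$, so $\calM_g$ is a direct summand of $\calT^2$.
\end{proof}

\begin{proposition}\label{local-global}
Let $S$ be an affinoid. If every point of $S$ has an affinoid neighbourhood on which $\calM$ is projective, then $\calM$ is projective on $S$.
\end{proposition}
\begin{proof}
Call a rational subdomain $V\subset S$ \emph{good} if $\calM$ is projective on an affinoid neighbourhood of $V$ in $S$. Rational subdomains of good domains are good, and $S$ is covered by finitely many good domains. By Tate's reduction \cite[\S8.2.2]{BGR}, this cover has a refinement which is obtained from $S$ by splitting, finitely many times, a domain $V$ into
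\[
V_1=\{v\in V:|f(v)|\leq1\}\quad\text{and}\quad V_2=\{v\in V:|f(v)|\geq1\},\qquad f\in\calO(V).
\]
So it suffices to show that $V$ is good if $V_1$ and $V_2$ are.

Write $V=\{|a_i|\leq|a_0|\text{ for all }i\}$, where the $a_i\in\calO(S)$ have no common zero. The domains $V^\rho=\{|a_i|\leq\rho|a_0|\text{ for all }i\}$, for $\rho>1$ in $|K^\times|$, are neighbourhoods of $V$. Changing $f$ by a function of norm less than $1$ does not change $V_1$ and $V_2$. So we may assume that $f\in\calO(S)[1/a_0]$, and then $f$ is defined on every $V^\rho$. As $\rho$ decreases to $1$, the compact sets $V^\rho\cap\{|f|\leq\rho\}$ and $V^\rho\cap\{|f|\geq\rho^{-1}\}$ decrease to $V_1$ and $V_2$. Hence $\calM$ is projective on both of them when $\rho$ is close to $1$. By Lm.~\ref{gluing} it is projective on $V^\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{separation}}\label{section:separation}
Let $u_1,\dots,u_N$ be the coordinates of $D^N$, and let $\widetilde W$ be the limit of the finite \'etale covers of $W$ obtained by adjoining the $p$-power roots of all the $u_i$. We will see in a moment that $\widetilde W$ is perfectoid.

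For an affinoid subdomain $U\subset Z$, let $\calM_W(U)$ be the space of functions on $\widetilde W|_U$ which \emph{vanish at infinity}. By this we mean that, for each $\epsilon>0$, their absolute value is less than $\epsilon$ outside the preimage of a compact subset of $W|_U$. With the supremum norm, this defines a sheaf of Banach modules $\calM_W$ on $Z$. Taking $W=Z$ gives a sheaf $\calM_Z$.

\begin{lemma}\label{uniform}
Every point of $Z$ has an affinoid neighbourhood on which $\calM_W$ is projective.
\end{lemma}
\begin{proof}
After renumbering the coordinates, the map $(u_1,\dots,u_d):Z\to D^d$ is \'etale at the given point. Since $Z$ has no boundary, the point has an affinoid neighbourhood $U$ which is finite \'etale over a rational subdomain of the $d$-dimensional torus. We may take $U$ so small that $W|_U=\coprod_iW_i$ with $W_i\to U$ finite \'etale.

Let $R=R(U)$ be the algebra of Fact~\ref{perfectoid}(1). Let $R_{i,m}$ be obtained from $\calO(W_i)\otimes_{\calO(U)}R$ by adjoining $p^m$-th roots of $u_{d+1},\dots,u_N$. By Fact~\ref{perfectoid}(2), the preimage of $W_i$ in $\widetilde W$ is affinoid perfectoid. Its algebra $R_{i,\infty}$ is the completion of $\bigcup_mR_{i,m}$. The module $\calM_W(U)$ consists of the families $(f_i)\in\prod_iR_{i,\infty}$ with $\|f_i\|\to0$.

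Fix $i$. By Fact~\ref{perfectoid}(3), we can choose $c_m\in R_{i,m+1}$ of trace $1$ over $R_{i,m}$ with $\prod_m\max(1,\|c_m\|)\leq2$. The maps $f\mapsto\Tr(c_mf)$ are retractions $R_{i,m+1}\to R_{i,m}$. Composing them gives $R$-linear projections $P_m:\bigcup_lR_{i,l}\to R_{i,m}$ of norm at most $2$. Put $P_{-1}=0$. Choose also $x_{m,j},y_{m,j}\in R_{i,m}$ of norm at most $2$, as in Fact~\ref{perfectoid}(3) for the extension $R\to R_{i,m}$. Define
\[
a_i(f)=\Big(\Tr_{R_{i,m}/R}\big(y_{m,j}(P_mf-P_{m-1}f)\big)\Big)_{m,j},\qquad b_i\big((r_{m,j})\big)=\sum_{m,j}r_{m,j}x_{m,j}.
\]
For $f\in\bigcup_lR_{i,l}$, the family $a_i(f)$ has finite support and $b_ia_i(f)=f$. Moreover $\|a_i\|\leq4$ and $\|b_i\|\leq2$. By continuity, these maps exhibit $R_{i,\infty}$ as a direct summand of $c_0(\bbN,R)$.

The bounds do not depend on $i$. So the maps $a_i$ and $b_i$ together exhibit $\calM_W(U)$ as a direct summand of $c_0(I,R)$ for a suitable set $I$. The same formulas, with the same bounds, apply over every rational subdomain $V\subset U$. Since $c_0(I,R(V))\simeq c_0(I\times J,\calO(V))$ functorially in $V$, the lemma follows.
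\end{proof}

\begin{proof}[Proof of Theorem \ref{separation}]
If $w$ and $w'$ have different images in $Z$, a coordinate separates them. So assume that they lie over the same point $z$. Choose radii $r_0<r_1<\cdots$ in $|K^\times|$ which tend to $1$, and put $Z_k=Z\cap\{|u_i-1|\leq r_k\text{ for all }i\}$. We may assume that $Z_0$ is a neighbourhood of $z$. By Lm.~\ref{uniform} and Prop.~\ref{local-global}, the sheaves $\calM_W$ and $\calM_Z$ are projective on every $Z_k$.

\smallskip
\textbf{Claim}: There is a morphism $\ell:\calM_Z\to\calO_Z$ with $\ell(1)(z)\neq0$.

Write $\calM_Z|_{Z_1}$ as a summand of some $\calT_I$. The section $1$ has non-zero image in the fibre of $\calM_Z$ at $z$, as we see by evaluating at a point of $\widetilde Z$ over $z$. So one of the coordinates of $\calT_I$ gives a morphism $\ell_0:\calM_Z|_{Z_1}\to\calO$ with $\ell_0(1)(z)\neq0$.

Suppose that $\ell_k$ has been defined over $Z_{k+1}$. Choose maps $a:\calM_Z\to\calT_I$ and $b:\calT_I\to\calM_Z$ over $Z_{k+2}$ with $ba=\id$. Then $\ell_kb$ is given by a bounded family $(g_i)_{i\in I}$ in $\calO(Z_{k+1})$. Lift it to a bounded family of power series on the polydisc of radius $r_{k+1}$, and truncate all these series in the same degree. The resulting polynomials $g_i'$ form a bounded family on $Z_{k+2}$. As $r_k<r_{k+1}$, we can make $\sup_i\|g_i-g_i'\|_{Z_k}$ arbitrarily small. Put $\ell_{k+1}=(g_i')\circ a$. We may thus arrange that $\ell_{k+1}-\ell_k$ has norm less than $2^{-k-1}|\ell_0(1)(z)|$ on $\calM_Z(Z_j)$ for all $j\leq k$.

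The $\ell_k$ then converge to compatible bounded linear maps $\calM_Z(Z_j)\to\calO(Z_j)$. By \eqref{basechange}, these define a morphism $\ell$, and $|\ell(1)(z)|=|\ell_0(1)(z)|$. This proves the claim.

\smallskip
Let $U\subset Z$ be a small affinoid over which $W=\coprod W_i$, as in the proof of Lm.~\ref{uniform}. The algebra of functions on the preimage of $W_i$ in $\widetilde W$ is $\calO(W_i)\otimes_{\calO(U)}\calM_Z(U)$. Applying $\id\otimes\ell$ for each $i$ gives a map
\[
\ell_W:\calM_W(U)\to\calO(W|_U).
\]
It does not depend on the decomposition and it commutes with restriction. So it extends to a map $\ell_W:\calM_W(Z)\to\calO(W)$.

Now take for $U$ a neighbourhood of $z$ inside $Z_0$, and consider the continuous functional
\[
\theta:\calM_W(U)\to K,\qquad\theta(s)=\ell_W(s)(w)-\ell_W(s)(w').
\]
It satisfies $\theta(hs)=h(z)\theta(s)$ for $h\in\calO(U)$. Choose $e\in\bigoplus_i\calO(W_i)$ with $e(w)=1$ and $e(w')=0$. Then $\theta(e)=\ell(1)(z)\neq0$. By \eqref{basechange}, it follows that $\theta$ does not vanish on $\calM_W(Z_0)$.

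The maps $\calO(Z_{k+1})\to\calO(Z_k)$ have dense image. By \eqref{basechange}, so do the maps $\calM_W(Z_{k+1})\to\calM_W(Z_k)$. By the Mittag-Leffler theorem for Banach spaces, $\calM_W(Z)=\varprojlim\calM_W(Z_k)$ has dense image in $\calM_W(Z_0)$. So there is $s\in\calM_W(Z)$ with $\theta(s)\neq0$. The function $f=\ell_W(s)$ separates $w$ and $w'$.
\end{proof}

\begin{corollary}\label{visible}
Let $X$ be of polydisc type and let $1\neq\gamma\in\pidj(X,x)$. There are a covering $W\to X$, a point $a\in W_x$ and a function $f\in\calO(W)$ with $f(\gamma a)\neq f(a)$.
\end{corollary}
\begin{proof}
By definition, $\gamma$ moves a point in the fibre of some covering $W_1$. Let $X'\to X$ be a surjective covering by a closed subspace of $D^N$. It is smooth because $X$ is. The space $W=W_1\times_XX'$ is a covering of both $X$ and $X'$, and $\gamma$ moves a point $a\in W_x$. Apply Thm.~\ref{separation} to $W\to X'$ and the points $a$ and $\gamma a$.
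\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{section:proof}
We first work on the model space $D\times\bbA^1$. Fix points $s_1,\dots,s_n\in D(K)$ and $t_0,\dots,t_n\in K$ with
\[
s_k\neq s_{k+1}\quad(1\leq k<n),\qquad t_{k-1}\neq t_k\quad(1\leq k\leq n).
\]
Other coincidences are allowed. We say that the set $S=\{s_1,\dots,s_n\}$ is \emph{sparse} if
\[
\prod_{s'\in S\setminus\{s\}}|s-s'|>|\zeta-1|\qquad\text{for every }s\in S.
\]
In that case the polynomial
\[
E_s(u)=1+(\zeta-1)\prod_{s'\in S\setminus\{s\}}\frac{u-s'}{s-s'}
\]
maps $D$ to $D$. It takes the value $\zeta$ at $s$ and the value $1$ at the other points of $S$.

\begin{defn}
Let $Q$ be a space over $D\times\bbA^1$. A \emph{staircase} in $Q$ consists of lifts $h_k:D\to Q$ of the horizontal lines $D\times\{t_k\}$, for $0\leq k\leq n$, and lifts $v_k:\bbA^1\to Q$ of the vertical lines $\{s_k\}\times\bbA^1$, for $1\leq k\leq n$, such that
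\[
v_k(t_{k-1})=h_{k-1}(s_k)\qquad\text{and}\qquad v_k(t_k)=h_k(s_k).
\]
\end{defn}

\begin{lemma}\label{staircase}
Assume that $S$ is sparse. There are a logarithmic tower $Q$ over $D\times\bbA^1$ and a staircase in $Q$ such that the images of $h_0,\dots,h_n$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Given a logarithmic tower $Q$ with a staircase, let $\calH\subset\calO(Q)$ be the algebra of functions $G$ such that every $G\circ h_k$ is constant. Write $i\sim j$ if $G\circ h_i=G\circ h_j$ for all $G\in\calH$. The space $D\times\bbA^1$ itself has a staircase. So we can choose $Q$ and its staircase such that the number of equivalence classes is maximal. It suffices to show that every class has only one element.

Suppose not, and choose $i\sim j$ with $j-i>0$ minimal. The second coordinate of $D\times\bbA^1$ lies in $\calH$, so $j\geq i+2$. By minimality, no index in $\{i,\dots,j\}$ other than $i+1$ is equivalent to $i+1$. The algebra $\calH$ separates the finitely many classes. So it contains a function $G$ whose values $g_k=G\circ h_k$ are
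\[
g_k=1\ \text{ if }k\sim i+1,\qquad g_k=0\ \text{ otherwise.}
\]
Put $E=E_{s_{i+1}}$, regarded as a function on $Q$, and let
\[
Q'=Q[G\log E].
\]
Denote the new coordinate by $u'$, so that $\log u'=G\log E$.

Define $a_k\in\mu_p$ by
\[
a_0=1,\qquad a_k=a_{k-1}\,E(s_k)^{g_{k-1}-g_k}.
\]
We lift $h_k$ to $h_k':D\to Q'$ by setting $u'=a_kE^{g_k}$. Along $v_k$ the function $E$ is a constant root of unity, so $G\log E$ vanishes there. We can therefore lift $v_k$ to $v_k':\bbA^1\to Q'$ by setting $u'$ equal to the constant
\[
a_{k-1}E(s_k)^{g_{k-1}}=a_kE(s_k)^{g_k}.
\]
This equality says exactly that the lifts form a staircase in $Q'$.

The function $G'=u'\cdot(1-G+GE^{-1})$ satisfies $G'\circ h_k'=a_k$ for all $k$. Among $g_i,\dots,g_j$ only $g_{i+1}$ is non-zero, and $s_{i+2}\neq s_{i+1}$. Hence
\[
a_j/a_i=E(s_{i+1})^{-1}E(s_{i+2})=\zeta^{-1}\neq1.
\]
So $i$ and $j$ are inequivalent for $Q'$. Indices that were inequivalent for $Q$ remain so. This contradicts the maximality.
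\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a point $x_0$ in the fibre of a covering of $X$, and a point $y_0$ in the fibre of a covering of $Y$, we use the notation
\[
x_{k+1}=\gamma_kx_k\quad(0\leq k\leq n),\qquad y_k=\delta_ky_{k-1}\quad(1\leq k\leq n).
\]

\smallskip
\textbf{Claim 1}: There are pointed coverings $(X',x_0)$ of $X$ and $(Y',y_0)$ of $Y$, and functions $f\in\calO(X')$ and $g\in\calO(Y')$, such that $f(x_k)\neq f(x_{k+1})$ for $1\leq k<n$ and $g(y_{k-1})\neq g(y_k)$ for $1\leq k\leq n$.

For $1\leq k<n$, apply Cor.~\ref{visible} to $\gamma_k$ to get $(W_k,a_k,f_k)$. Let $X'$ be the fibre product of the $W_k$ over $X$. Let $x_0$ be the point whose $k$-th coordinate is $(\gamma_{k-1}\cdots\gamma_0)^{-1}a_k$. Then $f_k(x_k)\neq f_k(x_{k+1})$, and a general linear combination $f$ of the $f_k$ has the required property. If $n=1$, we take $X'=X$ and $f=0$. The argument for $Y$ is the same.

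\smallskip
\textbf{Claim 2}: There are a pointed covering $(X'',x_0)$ of $X$ and a morphism $u:X''\to D$ such that the points $s_k=u(x_k)$, $1\leq k\leq n$, form a sparse set and satisfy $s_k\neq s_{k+1}$.

Consider the coverings $X'[p^{-m}f]$ of $X$, with their coordinates $u_m$. They form a tower with surjective transition maps given by $u_m=u_{m+1}^p$. Choose compatible lifts of $x_0$. The points $x_k$ are then compatible as well. Since $\log u_m=p^{-m}f$, we have $u_m(x_k)\neq u_m(x_{k+1})$ for $1\le k<n$ and all $m$.

For two indices $k$ and $l$, the ratios $q_m=u_m(x_k)/u_m(x_l)\in D(K)$ satisfy $q_{m+1}^p=q_m$. For $q\in D(K)$ we have
\[
|q^p-1|\leq\max(|p|,|q-1|^{p-1})\,|q-1|.
\]
So either $q_m=1$ for all $m$, or $|q_m-1|\to1$. Hence the set of values $u_m(x_k)$ is sparse for large $m$. We take $X''=X'[p^{-m}f]$ and $u=u_m$ for such an $m$.

\smallskip
Put $t_k=g(y_k)$, and let $Q$, $h_k$ and $v_k$ be given by Lm.~\ref{staircase}. Let $W$ be the pullback of $Q$ along
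\[
u\times g:X''\times Y'\to D\times\bbA^1.
\]
It is a logarithmic tower over $X''\times Y'$. So it is a covering of $X\times Y$ by Lm.~\ref{compose}. The staircase gives morphisms
\begin{align*}
\eta_k&:X''\to W,&\eta_k(a)&=\big(a,\,y_k,\,h_k(u(a))\big),\\
\nu_k&:Y'\to W,&\nu_k(b)&=\big(x_k,\,b,\,v_k(g(b))\big).
\end{align*}
They lie over the inclusions of $X\times\{y\}$ and $\{x\}\times Y$ respectively, and they satisfy
\[
\nu_k(y_{k-1})=\eta_{k-1}(x_k),\qquad\nu_k(y_k)=\eta_k(x_k).
\]
By \eqref{natural}, we get
\[
\gamma_k\cdot\eta_k(x_k)=\eta_k(x_{k+1}),\qquad\delta_k\cdot\eta_{k-1}(x_k)=\delta_k\cdot\nu_k(y_{k-1})=\nu_k(y_k)=\eta_k(x_k).
\]
Put $w=\eta_0(x_0)$. Applying the letters of $\omega$ in turn, we find that $\omega w=\eta_n(x_{n+1})$. On the other hand, \eqref{natural} shows that the orbit $\pidj(X)\,w$ lies in the image of $\eta_0$. The images of $\eta_0$ and $\eta_n$ are disjoint, because those of $h_0$ and $h_n$ are. Thus $\omega w\notin\pidj(X)\,w$.
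\end{proof}

\subsection{A remark on singular spaces and geometric coverings}\label{section:remark}
The failure of the K\"unneth formula does not require smoothness.

\begin{proposition}\label{singular}
Let $X$ and $Y$ be connected analytic spaces. Assume that each of them admits a morphism to a projective space whose image is not a point. Then $\pidj(X\times Y)\to\pidj(X)\times\pidj(Y)$ is not injective.
\end{proposition}
\begin{proof}
Let $X\to\bbP^m$ and $Y\to\bbP^r$ be such morphisms. Suppose that the map $\pidj(X)\to\pidj(\bbP^m)$ is trivial. By Fact~\ref{galois}, every covering of $\bbP^m$ then splits over $X$. So $X\to\bbP^m$ lifts to $D^m$ by Fact~\ref{period}. The lift extends further to $D^m[cu_i]$ for every coordinate $u_i$ and every $c\in K$, by Lm.~\ref{compose}. By Lm.~\ref{nonsplit}, all the $u_i$ are constant on $X_{\mathrm{red}}$, which is a contradiction.

Hence there is $\gamma\in\pidj(X)$ with non-trivial image in $\pidj(\bbP^m)$. Likewise there is $\delta\in\pidj(Y)$ with non-trivial image in $\pidj(\bbP^r)$. The commutator $[\gamma,\delta]$ lies in the kernel of the K\"unneth map. Its image in $\pidj(\bbP^m\times\bbP^r)$ is non-trivial by Thm.~\ref{main}.
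\end{proof}

The proposition applies to all connected quasi-projective varieties, affinoids and Stein spaces of positive dimension.

\begin{rmk}
Achinger, Lara and Youcis \cite{ALY} introduced a larger class of coverings of rigid spaces, the geometric coverings. They are classified by the geometric arc fundamental group $\pi_1^{\mathrm{ga}}$. Coverings in the sense of de Jong are geometric, so there is a functorial homomorphism $\pi_1^{\mathrm{ga}}\to\pidj$ with dense image. The conditions on $\gamma$ and $\delta$ in the last proof are open, so we may choose both elements in that image. Therefore Prop.~\ref{singular} holds for $\pi_1^{\mathrm{ga}}$ as well.
\end{rmk}

\begin{rmk}
Thm.~\ref{main} is a statement about abstract groups, and we do not determine the topology induced on the free product. Our argument also does not treat proper non-algebraic spaces for which no covering with a non-constant function is given.
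\end{rmk}

\end{document}
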